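# Optimal survival bounds for quantum coherence under decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest fraction of the relative entropy of quantum coherence (REQC) that can survive local phase flip or phase damping noise. If the noise multiplies the off-diagonal elements of qubit $i$ by $\lambda_i$, every $n$-qubit state keeps at least the fraction $1-h\big((1+\prod_i\lambda_i)/2\big)$, where $h$ is the binary entropy. GHZ states attain this value for every $n$ and every noise strength. The bound follows from a sharp, dimension-independent reverse data processing inequality, and it gives a tight relation between the surviving fractions of REQC and concurrence. For the bit flip channel we classify all states with frozen REQC. For bit flip and amplitude damping noise we prove quadratic survival bounds and show that the exponent two is optimal.

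## I. Introduction

Quantum coherence is a basic resource in quantum information processing. Its standard entropic measure is the REQC [1], which equals the rate at which coherence can be distilled [2]. Entanglement, measured for two qubits by the concurrence [3], can vanish after a finite exposure to noise [4]. Sun *et al.* [5] compared the two measures on two-qubit Werner states. From their plots they concluded that the REQC survives until phase or amplitude damping is complete, and that the bit flip channel does not freeze it at a nonzero value.

How much coherence must survive in an arbitrary state? Dimension-independent *upper* bounds under dephasing are available [6], but lower bounds are more delicate. No nonunitary channel on a given system preserves a fixed fraction of the relative entropy of all pairs of states [7]. The closest earlier result is due to LaRacuente and Smith [8], who proved that a positive fraction of the relative entropy to the fixed points of a semigroup survives. Their argument multiplies the decay rate by a Pimsner–Popa index, which is $2^n$ for $n$ dephasing qubits. In another direction, Guo and Yang [9] bounded losses of purity and entanglement by the quasiprobability cost of inverting the noise, a quantity from error mitigation [10].

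For freezing, Bromley, Cianciaruso and Adesso [11] found Bell-diagonal examples and multiqubit analogues. Yu *et al.* [12] used Petz recovery to show that, under strictly incoherent channels, a frozen REQC freezes every coherence measure. They also gave GHZ-type examples. Bai and Du [13] obtained criteria for X states and for a class of states with many nonzero off-diagonal entries.

In this work we treat all states of any number of qubits. The main result is the exact constant for local dephasing $\Lambda$,

$$
\min_{\rho:\,C(\rho)>0}\frac{C(\Lambda\rho)}{C(\rho)}=1-h\!\left(\frac{1+\lambda_1\cdots\lambda_n}{2}\right),
\tag{1}
$$

where $C$ denotes the REQC.

Section II recalls the two measures and the tools we need. Section III proves two general inequalities and then treats the flip, phase damping and amplitude damping channels. Section IV concludes.

## II. The two quantum measures

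All systems are finite dimensional. Logarithms are natural, except that $h$ is measured in bits. Let $S(\rho)=-\operatorname{Tr}\rho\ln\rho$ and $D(\rho\|\sigma)=\operatorname{Tr}\rho(\ln\rho-\ln\sigma)$. If $\Delta$ deletes the off-diagonal entries in the computational basis, the REQC is

$$
C(\rho)=D(\rho\|\Delta\rho)=S(\Delta\rho)-S(\rho).
$$

We use the same formula for unnormalized positive operators, so that $C$ is homogeneous of degree one. Convexity and monotonicity under selective incoherent operations [1] give

$$
C(\alpha+\beta)\le C(\alpha)+C(\beta),\qquad C(K\alpha K^\dagger)\le C(\alpha),
\tag{2}
$$

for every contraction $K$ with at most one nonzero entry in each row and column.

Write $X,Y,Z$ for the Pauli matrices. The concurrence of two qubits is

$$
\operatorname{Con}(\rho)=\max\{0,\sqrt{\varepsilon_1}-\sqrt{\varepsilon_2}-\sqrt{\varepsilon_3}-\sqrt{\varepsilon_4}\},
$$

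where the $\varepsilon_i$ are the eigenvalues of $\rho(Y\otimes Y)\rho^*(Y\otimes Y)$ in decreasing order [3].

Two scalar functions appear throughout. The first is $\phi(t)=t\ln t-t+1\ge0$. The second, for $|x|\le1$, is

$$
c(x)=1-h\!\left(\frac{1+x}2\right)=\frac{\phi(1+x)+\phi(1-x)}{2\ln2}
=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)\ln2}.
$$

The coefficients of the series are positive and sum to one. This fact and Chebyshev's sum inequality give

$$
c(x)\le x^2,\qquad c(xy)\ge c(x)c(y).
\tag{3}
$$

The second inequality is familiar from classical information combining [14].

For Hermitian $H$, let $H_+$ be its positive part. The quantity

$$
\operatorname{Tr}H_+=\min\{\operatorname{Tr}Q:Q\ge0,\ Q\ge H\}
$$

is monotone and subadditive in $H$, and it does not increase under positive trace-preserving maps. For states $\tau,\omega$ define the tails

$$
T_\pm(x)=\operatorname{Tr}\big(\pm(\tau-\omega)-x\omega\big)_+,\qquad x\ge0 .
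$$

Frenkel's integral formula [15,16], after a change of variables, states that

$$
D(\tau\|\omega)=\int_0^\infty\frac{T_+(x)}{1+x}\,dx+\int_0^1\frac{T_-(x)}{1-x}\,dx .
\tag{4}
$$

Suppose $D(\tau\|\omega)<\infty$. Both tails are convex, nonincreasing and 1-Lipschitz. Moreover, $T_+$ vanishes for large $x$, and $T_-$ vanishes for $x\ge1$. The negatives of their right derivatives are therefore the survival functions of bounded random variables $U_+\ge0$ and $U_-\in[0,1]$. By Fubini's theorem and Eq. (4),

$$
T_\pm(x)=\mathbb E(U_\pm-x)_+,\qquad
D(\tau\|\omega)=\mathbb E\big[\phi(1+U_+)+\phi(1-U_-)\big].
\tag{5}
$$

Only the separate distributions of $U_+$ and $U_-$ enter here, so we are free to choose their coupling.

## III. Dynamics of the REQC and concurrence under noisy channels

We let each qubit pass through its own channel with decoherence parameter $p_i$, and write $\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_n$. Our method is to express $\Lambda^{-1}$ as a difference of positive maps. The following theorem gives the exact factor by which such a difference can amplify relative entropy.

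**Theorem 1.** *Let $0<\mu<1$, $a=(1+\mu)/2$ and $b=(1-\mu)/2$. Suppose that states $\rho,\sigma,\tau,\omega$ and positive trace-preserving maps $\mathcal A,\mathcal B$ satisfy*

$$
\mu\rho=a\,\mathcal A\tau-b\,\mathcal B\tau,\qquad \mathcal A\omega=\mathcal B\omega=\sigma .
$$

*Then*

$$
D(\tau\|\omega)\ge c(\mu)\,D(\rho\|\sigma).
$$

The equality cases in Sec. III B show that $c(\mu)$ is optimal for every $\mu$. The proof needs a scalar estimate. Put

$$
k=-b\ln(2a)-a\ln(2b).
$$

Concavity of the logarithm gives $k\ge-\ln(4ab)>0$.

**Lemma 1.** *Let $F_1\ge1$ and $F_2\in\mathbb R$ be such that $G_1=aF_1+bF_2$ and $G_2=bF_1+aF_2$ are nonnegative. Then*

$$
\phi(G_1)+\phi(G_2)\ge c(\mu)\,[\phi(F_1)+1]-kF_2 .
\tag{6}
$$

*If $F_2\ge0$, then also*

$$
\phi(G_1)+\phi(G_2)\ge c(\mu)\,[\phi(F_1)+\phi(F_2)].
\tag{7}
$$

*Proof.* For Eq. (7), write $F_{1,2}=m(1\pm x)$, so that $G_{1,2}=m(1\pm\mu x)$. Then

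$$
\begin{aligned}
\phi(F_1)+\phi(F_2)&=2\phi(m)+2m\,c(x)\ln2,\\
\phi(G_1)+\phi(G_2)&=2\phi(m)+2m\,c(\mu x)\ln2 .
\end{aligned}
$$

Equation (3) gives the claim.

For Eq. (6), set $s_1=G_1/(2a)$, $s_2=G_2/(2b)$ and $z=F_1/2$. Direct substitution gives

$$
\begin{aligned}
\phi(G_1)+\phi(G_2)&=2[a\phi(s_1)+b\phi(s_2)]+F_1c(\mu)\ln2-kF_2,\\
\phi(F_1)+1&=2\phi(z)+F_1\ln2,\\
\mu(z-1)&=a^2(s_1-1)-b^2(s_2-1).
\end{aligned}
$$

Since $c(\mu)\le\mu^2$, it suffices to prove that $a\phi(s_1)+b\phi(s_2)\ge\mu^2\phi(z)$.

Let $R(t)=\int_0^1(1-r)e^{rt}dr$, so that $t^2R(t)=e^t-1-t$. Young's inequality reads

$$
t(s-1)\le\phi(s)+t^2R(t),
$$

with equality at $t=\ln s$. Put $\theta=\ln z\ge-\ln2$. Then

$$
\begin{aligned}
\mu^2\phi(z)&=a(\mu a\theta)(s_1-1)+b(-\mu b\theta)(s_2-1)-\mu^2\theta^2R(\theta)\\
&\le a\phi(s_1)+b\phi(s_2)+\mu^2\theta^2\big[a^3R(\mu a\theta)+b^3R(-\mu b\theta)-R(\theta)\big].
\end{aligned}
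$$

It remains to show that the bracket is nonpositive. For $\theta\ge0$ this holds because $R$ is increasing and $a^3+b^3\le1$.

For $-\ln2\le\theta<0$, use $R(t)\le e^{t-\theta}R(\theta)$, valid for $t\ge\theta$. We also have $1-\mu a\le3b$, $2^b\le1+b$, $\mu b\le1/8$ and $b\le1/2$. Hence

$$
\begin{aligned}
\frac{a^3R(\mu a\theta)+b^3R(-\mu b\theta)}{R(\theta)}
&\le a^32^{3b}+b^32^{9/8}\\
&\le(1-b^2)^3+3b^3\\
&\le1-3b^2(1-b-b^2)\le1 .\qquad\blacksquare
\end{aligned}
$$

*Proof of Theorem 1.* We may assume $D(\tau\|\omega)<\infty$. Realize the variables $U_\pm$ of $(\tau,\omega)$ as nonincreasing functions of one uniform variable on $(0,1)$. Define

$$
W_\pm=(aU_\pm+bU_\mp)/\mu .
$$

We first bound the tails $T'_\pm$ of $(\rho,\sigma)$. Fix a sign and $u\ge0$. If $x,y\ge0$ satisfy $ax+by=\mu u$, then

$$
\mu\big[\pm(\rho-\sigma)-u\sigma\big]
=a\,\mathcal A\big(\pm(\tau-\omega)-x\omega\big)+b\,\mathcal B\big(\mp(\tau-\omega)-y\omega\big).
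$$

Taking traces of positive parts gives

$$
\mu T'_\pm(u)\le\mathbb E\big[a(U_\pm-x)_++b(U_\mp-y)_+\big].
\tag{8}
$$

We choose $x,y$ by the standard splitting for comonotone sums [17]. The values of $(U_\pm,U_\mp)$ are totally ordered coordinatewise. Filling the jumps with segments and extending both ends, we place them on a continuous curve from the origin to infinity that is nondecreasing in both coordinates. Take $(x,y)$ on this curve with $ax+by=\mu u$. Then $U_\pm-x$ and $U_\mp-y$ never have opposite signs, and Eq. (8) becomes

$$
T'_\pm(u)\le\mathbb E(W_\pm-u)_+ .
$$

In particular, $T'_+$ vanishes for large $u$. Thus $D(\rho\|\sigma)<\infty$, and $(\rho,\sigma)$ has variables $U'_\pm$ as in Eq. (5).

Every continuous, convex, nondecreasing function $f$ on $[0,\infty)$ is a constant plus a positive mixture of the functions $(\,\cdot-u)_+$. For each such $f$ we therefore have

$$
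\mathbb Ef(U'_\pm)\le\mathbb Ef(W_\pm).
\tag{9}
$$

The variable $W_-$ can exceed one, where $\phi(1-W_-)$ is undefined. We therefore use the majorant

$$
\psi(v)=\begin{cases}
\max\{c(\mu)\phi(1-v),\ c(\mu)+k(v-1)\},&0\le v\le1,\\
c(\mu)+k(v-1),&v>1 .
\end{cases}
$$

The two terms in the maximum agree at $v=1$, where the first has infinite slope. Hence $\psi$ equals the linear term near $v=1$. It follows that $\psi$ is continuous, convex and nondecreasing on $[0,\infty)$.

Apply Lemma 1 with $F_1=1+W_+$ and $F_2=1-W_-$. For this choice, $G_1=1+U_+$ and $G_2=1-U_-$. Equations (5), (9), (6) and (7) give

$$
\begin{aligned}
c(\mu)D(\rho\|\sigma)&\le\mathbb E\big[c(\mu)\phi(1+U'_+)+\psi(U'_-)\big]\\
&\le\mathbb E\big[c(\mu)\phi(1+W_+)+\psi(W_-)\big]\\
&\le\mathbb E\big[\phi(1+U_+)+\phi(1-U_-)\big]=D(\tau\|\omega).\qquad\blacksquare
\end{aligned}
$$

When the noise moves populations, the two parts of its inverse need not agree on the diagonal state. For that case we use a second inequality. Put

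$$
g(t)=\min\{(t/36)^2,\ t/36\}.
$$

**Lemma 2.** *Let a state be written as $\rho=\alpha-\beta$ with $\alpha,\beta\ge0$. If $\operatorname{Tr}(\alpha+\beta)\le m$ and $C(\alpha)+C(\beta)\le\epsilon$, then $m\epsilon\ge g(C(\rho))$.*

*Proof.* Let $\delta=\Delta\rho$, $\kappa=\Delta(\alpha+\beta)$ and $0<s\le1$. We bound the coherence of $\xi=\rho+\delta+s\kappa$ from both sides.

For the upper bound, write $T^\xi_\pm$ for the tails of $(\xi,\Delta\xi)$, and likewise for $\alpha$ and $\beta$. Equation (4) applies to these pairs by homogeneity. We have

$$
\xi-\Delta\xi=(\alpha-\Delta\alpha)-(\beta-\Delta\beta),\qquad \Delta\xi\ge s\kappa .
$$

Therefore $T^\xi_\pm(u)\le T^\alpha_\pm(su)+T^\beta_\mp(su)$.

Since $\xi\ge\Delta\xi/2$, the tail $T^\xi_-(u)$ vanishes for $u\ge1/2$. For $u\le1/2$ we have $1/(1-u)\le3/(1+u)$. Substituting $x=su$ in Eq. (4) and using $s+x\ge s(1+x)$, we obtain

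$$
C(\xi)\le3\int_0^\infty\frac{(T^\alpha_++T^\alpha_-+T^\beta_++T^\beta_-)(x)}{s+x}\,dx\le\frac{3\epsilon}{s}.
\tag{10}
$$

For the lower bound, split $s\kappa=\kappa_1+\kappa_2$, where $\kappa_1$ contains the diagonal entries with $s\kappa_{xx}\le\delta_{xx}$. Let $\zeta=\rho+\delta+\kappa_1$. The operator $\delta-\kappa_1$ is positive and diagonal, so Eq. (2) gives $C(\zeta)\ge C(\rho+2\delta)$.

The entropy-of-mixing bound $S(\zeta+\kappa_2)\le S(\zeta)+S(\kappa_2)$ gives

$$
\begin{aligned}
C(\zeta)-C(\xi)&\le S(\Delta\zeta)+S(\kappa_2)-S(\Delta\zeta+\kappa_2)\\
&\le\ln2\sum_{x:\,s\kappa_{xx}>\delta_{xx}}(2\delta_{xx}+s\kappa_{xx})\le3sm .
\end{aligned}
$$

Next, the variables in Eq. (5) for the pair $((\rho+2\delta)/3,\delta)$ are one third of those for $(\rho,\delta)$. The function

$$
\frac{\phi(1+x)}{x^2}=\int_0^1\frac{1-t}{1+tx}\,dt
$$

is decreasing and lies in $[1/2,1]$ for $-1\le x\le0$. Hence $\phi(1+x/3)\ge\phi(1+x)/18$ for all $x\ge-1$, and so $C(\rho+2\delta)\ge C(\rho)/6$.

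Together with Eq. (10), these estimates give $C(\rho)\le18(sm+\epsilon/s)$. Choose $s=\min\{1,\sqrt{\epsilon/m}\}$, or let $s\to0$ if $\epsilon=0$. Then $C(\rho)\le36\max\{\sqrt{m\epsilon},\epsilon\}$. The claim follows because $m\ge1$. $\blacksquare$

### A. Flip channels

The bit flip channel on qubit $i$ has Kraus operators $\sqrt{1-p_i}\,I$ and $\sqrt{p_i}\,X$. We first determine when it freezes the REQC. Label the basis by $\mathbb F_2^n$. For a linear subspace $V\subseteq\mathbb F_2^n$, define the Calderbank–Shor–Steane states

$$
|x,\ell\rangle=|V|^{-1/2}\sum_{v\in V}(-1)^{\ell\cdot v}|x+v\rangle .
$$

They form an orthonormal basis when $x$ and $\ell$ run over representatives of $\mathbb F_2^n/V$ and $\mathbb F_2^n/V^\perp$, respectively.

**Theorem 2.** *Let $\Lambda$ be local bit flip noise with $0<p_i<1$ for all $i$. The following are equivalent.*

1. *$C(\Lambda\rho)=C(\rho)$.*
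2. *There is a function $f$ on $\mathbb F_2^n$ such that $\rho_{xy}=\rho_{xx}f(x+y)$ for all $x,y$.*
3. *There are a subspace $V$ and probability distributions $u,w$ such that*
$$
\rho=\sum_{x,\ell}u(x)\,w(\ell)\,|x,\ell\rangle\langle x,\ell| .
$$

*If these conditions hold, the REQC is frozen at all noise strengths.*

*Proof.* $(1\Rightarrow2)$. We use Petz's theorem [18]. If a channel $\mathcal N$ satisfies $D(\mathcal N\tau\|\mathcal N\omega)=D(\tau\|\omega)<\infty$, then

$$
\tau=\omega^{1/2}\mathcal N^\dagger\big[(\mathcal N\omega)^{-1/2}(\mathcal N\tau)(\mathcal N\omega)^{-1/2}\big]\omega^{1/2}.
$$

Let $\pi_s>0$ be the probability of the error $X^s=\bigotimes_iX^{s_i}$. Put $\delta=\Delta\rho$, $d_x=\rho_{xx}$, $\rho_s=X^s\rho X^s$ and $\delta_s=X^s\delta X^s$.

The pair $\big(\bigoplus_s\pi_s\rho_s,\bigoplus_s\pi_s\delta_s\big)$ has relative entropy $C(\rho)$. Discarding $s$ gives the pair $(\Lambda\rho,\Lambda\delta)$, whose relative entropy is $C(\Lambda\rho)$. The operator $\Lambda\delta$ is invertible, and Petz's theorem yields

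$$
\rho_s=\delta_s^{1/2}G\delta_s^{1/2}\quad\text{for all }s,\qquad
G=(\Lambda\delta)^{-1/2}(\Lambda\rho)(\Lambda\delta)^{-1/2}.
$$

Set $f(v)=G_{0v}$. The $(0,v)$ entry of the first identity is $\rho_{s,s+v}=\sqrt{d_sd_{s+v}}\,f(v)$. Averaging over $s$ and using the definition of $G$ gives

$$
f(v)\sum_s\pi_s\sqrt{d_sd_{s+v}}=f(v)\Big(\sum_s\pi_sd_s\Big)^{1/2}\Big(\sum_s\pi_sd_{s+v}\Big)^{1/2}.
$$

If $f(v)\ne0$, this is equality in the Cauchy–Schwarz inequality. The vectors $(d_s)_s$ and $(d_{s+v})_s$ are then proportional. Both sum to one, so they are equal, and statement 2 follows.

$(2\Rightarrow3)$. Let $V$ be the span of the support of $f$. Hermiticity forces $d_x$ to be constant on each coset of $V$. Thus $\rho$ is block diagonal over the cosets, with blocks $d_x[f(v+v')]_{v,v'\in V}$. The eigenvectors are $|x,\ell\rangle$, with eigenvalues $d_x\sum_{v\in V}(-1)^{\ell\cdot v}f(v)$. These have the required product form, with $u(x)=|V|d_x$.

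$(3\Rightarrow1)$. Such a state has $C(\rho)=\ln|V|-H(w)$, where $H$ is the Shannon entropy. Since $X^s|x,\ell\rangle=|x+s,\ell\rangle$, bit flip noise of any strength changes only $u$. $\blacksquare$

The GHZ-type examples of Ref. [12] correspond to $V=\{0\cdots0,1\cdots1\}$. For two qubits, the five subspaces of $\mathbb F_2^2$ give the complete list:

- the states diagonal in one of the four product bases built from eigenvectors of $X$ or $Z$;
- the Bell-diagonal states with $\langle YY\rangle=-\langle XX\rangle\langle ZZ\rangle$, found in Ref. [11].

For the Werner state $r|\psi^-\rangle\langle\psi^-|+(1-r)I/4$, where $|\psi^-\rangle$ is the singlet, statement 2 reduces to $r(1-r)=0$. The absence of freezing reported in Ref. [5] therefore holds exactly for $0<r<1$.

States that are not frozen still obey a lower bound.

**Theorem 3.** *Under local bit flip noise, every state satisfies*

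$$
C(\Lambda\rho)\ge\prod_i(1-2p_i)^2\;g(C(\rho)).
$$

*Proof.* Replacing $p_i$ by $1-p_i$ conjugates the output by $X$ on qubit $i$, which preserves $C$. We may thus assume $p_i\le1/2$. Put $\mu=\prod_i(1-2p_i)$. The cases $\mu=0,1$ are immediate. Otherwise, with $\mathcal X$ denoting conjugation by $X$,

$$
\mu\Lambda^{-1}=\bigotimes_i\big[(1-p_i)\,\mathrm{id}-p_i\mathcal X\big]=a\mathcal A-b\mathcal B .
\tag{11}
$$

Here $\mathcal A$ and $\mathcal B$ are the normalized mixtures of the errors of even and odd weight, so $a+b=1$ and $a-b=\mu$.

Take $\alpha=(a/\mu)\mathcal A\Lambda\rho$ and $\beta=(b/\mu)\mathcal B\Lambda\rho$. By Eq. (2), Lemma 2 applies with $m=1/\mu$ and $\epsilon=C(\Lambda\rho)/\mu$. $\blacksquare$

The factor $\mu^2$ is optimal up to a universal constant, because the coherence of $(I+Y^{\otimes n})/2^n$ falls from $\ln2$ to $c(\mu)\ln2\le\mu^2$.

The quadratic behavior of $g$ at zero is also necessary. Consider

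$$
\rho_t=(1-t)|11\rangle\langle11|+t|\psi^-\rangle\langle\psi^-|,\qquad C(\rho_t)=t\ln2 .
\tag{12}
$$

For $0<p_1,p_2<1$, the state $\Lambda\rho_0$ is diagonal and invertible. Hence $C(\Lambda\rho_t)\le D(\Lambda\rho_t\|\Lambda\rho_0)=O(t^2)$. The failure of linear bounds by a logarithmic factor was already seen for one qubit in Ref. [8].

Conjugating each qubit by $\operatorname{diag}(1,i)$ transfers Theorems 2 and 3 to the bit-phase flip channel. The phase flip channel is treated next, together with phase damping.

### B. Phase damping channel

Phase damping has Kraus operators $\operatorname{diag}(1,\sqrt{1-p_i})$ and $\operatorname{diag}(0,\sqrt{p_i})$. It acts as

$$
\Lambda_i\rho=\frac{1+\lambda_i}{2}\rho+\frac{1-\lambda_i}{2}Z\rho Z,
\tag{13}
$$

with $\lambda_i=\sqrt{1-p_i}$. The phase flip channel has the same form with $\lambda_i=|1-2p_i|$, up to a $Z$ gate that changes neither measure.

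**Theorem 4.** *Let $\Lambda$ be a product of channels (13), and put $\mu=\prod_i\lambda_i$. Every $n$-qubit state satisfies*

$$
C(\Lambda\rho)\ge c(\mu)\,C(\rho).
$$

*The state $|\mathrm{GHZ}\rangle=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ attains equality. For $n\ge2$, equality is attained at every initial coherence in $[0,\ln2]$.*

*Proof.* The inequality is immediate for $\mu=0,1$. Otherwise, expand $\mu\Lambda^{-1}$ as in Eq. (11), with $Z$ in place of $X$ and $(1-\lambda_i)/2$ in place of $p_i$. Both $\mathcal A$ and $\mathcal B$ now fix every diagonal state. Since $\Delta\Lambda\rho=\Delta\rho$, Theorem 1 applies with $\tau=\Lambda\rho$ and $\omega=\sigma=\Delta\rho$.

The GHZ state has coherence $\ln2$. After the noise its diagonal is unchanged, and its eigenvalues on the span of $|0\cdots0\rangle$ and $|1\cdots1\rangle$ are $(1\pm\mu)/2$. Its coherence is then $c(\mu)\ln2$.

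For $n\ge2$, mix the GHZ state with weight $w$ and a computational basis state orthogonal to it with weight $1-w$. This multiplies both the initial and the final coherence by $w$. $\blacksquare$

This proves Eq. (1). The optimal constant is not the product of the one-qubit constants. For identical phase flips with $np=\theta>0$ fixed and $n\to\infty$, that product is $(1-h(p))^n\to0$. The true surviving fraction tends to $c(e^{-2\theta})>0$.

We can now compare coherence with entanglement.

**Corollary 1.** *Under local phase flip or phase damping noise, every entangled two-qubit state satisfies*

$$
\frac{C(\Lambda\rho)}{C(\rho)}\ge c\!\left(\frac{\operatorname{Con}(\Lambda\rho)}{\operatorname{Con}(\rho)}\right).
$$

*Bell states attain equality at every noise strength.*

*Proof.* Konrad *et al.* [19] showed that a channel on one qubit multiplies the concurrence of any two-qubit state by at most the concurrence of its normalized Choi state. For Eq. (13) this factor is $\lambda_i$. Hence $\operatorname{Con}(\Lambda\rho)\le\mu\operatorname{Con}(\rho)$. Theorem 4 and the monotonicity of $c$ on $[0,1]$ give the inequality. For Bell states the two fractions are $c(\mu)$ and $\mu$. $\blacksquare$

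This makes the comparison in Ref. [5] precise. Coherence stays positive whenever $\mu>0$, even after entanglement has vanished. It can nevertheless lose a larger fraction than the concurrence, since $c(\mu)<\mu$ for $0<\mu<1$.

Theorem 1 also covers correlated noise.

**Corollary 2.** *Let $\Phi$ be any channel with $\Phi\sigma=\sigma$, and let $\Lambda_t=e^{\Gamma t(\Phi-\mathrm{id})}$ with $\Gamma,t>0$. Then*

$$
D(\Lambda_t\rho\|\sigma)\ge c(e^{-2\Gamma t})\,D(\rho\|\sigma).
$$

*The constant is optimal over this class at every $t$.*

*Proof.* With $\mu=e^{-2\Gamma t}$, we have $\mu\Lambda_t^{-1}=a\mathcal A-b\mathcal B$, where

$$
\mathcal A=\frac{\cosh(\Gamma t\Phi)}{\cosh\Gamma t},\qquad
\mathcal B=\frac{\sinh(\Gamma t\Phi)}{\sinh\Gamma t}.
$$

Both are channels that fix $\sigma$, so Theorem 1 applies. Equality holds for $\Phi=Z(\cdot)Z$, $\rho=(I+X)/2$ and $\sigma=I/2$. $\blacksquare$

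For these semigroups, Corollary 2 replaces the index-dependent constant of Ref. [8] by an optimal dimension-independent one. The class includes every finite classical Markov chain with exit rates at most $\Gamma$.

### C. Amplitude damping channel

Amplitude damping has Kraus operators $\operatorname{diag}(1,\sqrt{1-p_i})$ and $\sqrt{p_i}\,|0\rangle\langle1|$.

**Theorem 5.** *Under local amplitude damping, every $n$-qubit state satisfies*

$$
C(\Lambda\rho)\ge\prod_i\frac{1-p_i}{(1+p_i)(1+2p_i)}\;g(C(\rho)).
$$

*Proof.* We may assume that all $p_i<1$. Let $\mathcal J$ be the map with the single Kraus operator $|0\rangle\langle1|$, so that $\mathcal J^2=0$. The filter $F=\bigotimes_i\operatorname{diag}(\sqrt{1-p_i},1)$ satisfies

$$
F(\Lambda\rho)F=\prod_i(1-p_i)\;\xi,\qquad \xi=\Big[\bigotimes_i(\mathrm{id}+p_i\mathcal J)\Big]\rho .
$$

Equation (2) gives $C(\xi)\le C(\Lambda\rho)/\prod_i(1-p_i)$.

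Now expand $\rho=\big[\bigotimes_i(\mathrm{id}-p_i\mathcal J)\big]\xi=\alpha-\beta$, where $\alpha$ and $\beta$ collect the terms of even and odd degree in $\mathcal J$. Then $\alpha+\beta=\big[\bigotimes_i(\mathrm{id}+2p_i\mathcal J)\big]\rho$. Using Eq. (2) again,

$$
\operatorname{Tr}(\alpha+\beta)\le\prod_i(1+2p_i),\qquad
C(\alpha)+C(\beta)\le\prod_i(1+p_i)\,C(\xi).
$$

Lemma 2 completes the proof. $\blacksquare$

Thus every coherent state remains coherent while all $p_i<1$. The quadratic dependence on small $C(\rho)$ cannot be improved. For the states (12) and $0<p_1,p_2<1$, the output $\Lambda\rho_0$ is again diagonal and invertible, so $C(\Lambda\rho_t)=O(t^2)$.

For identical channels, the power $n$ of $\eta=1-p$ is also optimal. The damped GHZ state is a positive diagonal operator plus $\tfrac12|\chi\rangle\langle\chi|$, where $|\chi\rangle=|0\cdots0\rangle+\eta^{n/2}|1\cdots1\rangle$. By Eq. (2), its coherence is $O(\eta^n\ln(1/\eta))$ as $\eta\to0$ at fixed $n$.

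The two damping channels act similarly on Werner states [5], but their worst cases differ. Phase damping preserves a fixed fraction of the coherence, whereas amplitude damping can reduce a small coherence to the order of its square.

## IV. Conclusions

We have found the exact worst-case fraction of the REQC that survives local dephasing. It depends only on the product of the dephasing factors and is attained by GHZ states. The underlying inequality holds in every finite dimension and yields a tight comparison with concurrence. We have also classified the states frozen by bit flip noise, and proved survival bounds with optimal exponents for bit flip and amplitude damping noise.

Two quantitative questions remain. The constant 36 in Lemma 2 has not been optimized. Also, Theorem 4 applies to all states, but we have shown it to give the exact minimum at a prescribed initial coherence only up to one bit.

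## References

[1] T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[2] A. Winter and D. Yang, Phys. Rev. Lett. **116**, 120404 (2016).

[3] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[4] T. Yu and J. H. Eberly, Phys. Rev. Lett. **93**, 140404 (2004).

[5] W.-Y. Sun *et al.*, *Quantum coherence and entanglement under the influence of decoherence*, arXiv:2402.19055.

[6] M. M. Wilde, *Static classical-quantum-entanglement trade-offs: an entropic converse and single-letter characterizations*, arXiv:2609.23298.

[7] P. Belzig, L. Gao, G. Smith, and P. Wu, *Reverse-type data processing inequality*, arXiv:2411.19890.

[8] N. LaRacuente and G. Smith, *Information fragility or robustness under quantum channels*, arXiv:2312.17450.

[9] Y. Guo and S. Yang, *Noise effects on purity and quantum entanglement in terms of physical implementability*, arXiv:2207.01403.

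[10] K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

[11] T. R. Bromley, M. Cianciaruso, and G. Adesso, Phys. Rev. Lett. **114**, 210401 (2015).

[12] X.-D. Yu, D.-J. Zhang, C. L. Liu, and D. M. Tong, Phys. Rev. A **93**, 060303(R) (2016).

[13] Z. Bai and S. Du, *Frozen condition of quantum coherence*, arXiv:2301.05891.

[14] I. Land, S. Huettinger, P. A. Hoeher, and J. B. Huber, IEEE Trans. Inf. Theory **51**, 612 (2005).

[15] P. E. Frenkel, Quantum **7**, 1102 (2023).

[16] C. Hirche and M. Tomamichel, Commun. Math. Phys. **405**, 208 (2024).

[17] J. Dhaene, M. Denuit, M. J. Goovaerts, R. Kaas, and D. Vyncke, Insurance Math. Econom. **31**, 3 (2002).

[18] D. Petz, Commun. Math. Phys. **105**, 123 (1986); P. Hayden, R. Jozsa, D. Petz, and A. Winter, Commun. Math. Phys. **246**, 359 (2004).
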